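\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\etal}{{\em et al.~}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\comp}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Almost All Graphs with Laplacian Fractional Revival\\ Are Double Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count, asymptotically, the connected graphs on $n$ vertices that admit proper Laplacian fractional revival, and prove that all but an exponentially small proportion of them are double cones. The count has a second main term exactly when $3$ divides $n$. We also find the asymptotic number and the typical structure of the connected graphs with a Laplacian periodic vertex, with Laplacian perfect state transfer when $4$ divides $n$, and with perfect pair state transfer. All of these results come from one structure theorem: outside a superexponentially small fraction of graphs, a periodic walk that starts at a vertex has, at every time, equal amplitudes on all but $o(n)$ vertices. It implies that each additional eigenvalue in the support of a periodic vertex makes the phenomenon rarer by a factor of $2^{n}$, up to polynomial factors.
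\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a graph with Laplacian matrix $L$. The Laplacian quantum walk on $X$ evolves by the unitary matrices
\[U(t)=\exp(\ii tL).\]
There is \textsl{proper Laplacian fractional revival}, or proper LaFR, between distinct vertices $a$ and $b$ at time $\tau$ if
\[U(\tau)e_a=\alpha e_a+\beta e_b\]
with $\beta\ne0$. The case $\alpha=0$ is \textsl{Laplacian perfect state transfer}, or LaPST.

A basic problem in the area is to describe the graphs on which these phenomena occur. The simplest examples are the \textsl{double cones}, in which two non-adjacent vertices are adjacent to all the others. Extending a result of Bose \etal\cite{Bose}, Alvir \etal\cite{Alvir} showed that these two vertices have LaPST exactly when the order of the graph is divisible by four. In the other direction, Coutinho and Liu \cite{CL} excluded LaPST from trees other than $K_2$, and Kirkland and Zhang \cite{KZ} determined the threshold graphs with LaFR. Chan, Johnson, Liu, Schmidt, Yin and Zhan \cite{LaFR} gave a spectral characterization of proper LaFR. They proved that every double cone admits it, and that no other connected graph of odd prime order does. They also observed that most of the small examples they computed are double cones, and noted that their results explain this only in part.

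In this paper, we prove that this observation holds for all large orders. The number of connected graphs on $\{1,\dots,n\}$ with proper LaFR is
\[\binom n2 2^{\binom{n-2}2}+3\,[3\mid n]\binom n3 2^{\binom{n-3}2}+O\!\left(n^C2^{\binom n2-4n}\right),\]
where $C$ is a constant, and $[3\mid n]$ is $1$ if $3$ divides $n$ and $0$ otherwise (Theorem \ref{thm:main}). The first term accounts for the double cones, so the other graphs form an exponentially small proportion, whether or not we count up to isomorphism (Corollary \ref{cor:proportion}). We obtain analogous results for periodic vertices (Theorem \ref{thm:cones}), for LaPST (Theorem \ref{thm:pst}), and for the pair state transfer of Chen and Godsil \cite{CG} (Theorem \ref{thm:pair}). For LaPST the count is asymptotically exact when $4\mid n$, and is an upper bound otherwise.

The difficulty is that the double cones themselves make up only about $n^24^{-n}$ of all graphs, so every other source of revival has to be excluded with an even smaller error probability. This is well below the error probabilities in the theorems that a random graph is controllable \cite{OT}, that its Laplacian spectrum is simple \cite{CLNW}, or that a random symmetric sign matrix is invertible \cite{CJMS}. Our main tool (Theorems \ref{thm:gap} and \ref{thm:structure}) has error probability $n^{-cn}$, which is best possible up to the constant $c$. It says that a periodic walk treats nearly all vertices alike.

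The proof follows the vectors $e_a,Le_a,L^2e_a,\dots$. As long as they are constant outside a small set, each new one imposes a linear condition on almost every vertex (Section \ref{sec:small}). Once one of them is far from constant, we reduce modulo a prime and show that the next $n^{1-\varepsilon}$ vectors are extremely likely to be independent (Section \ref{sec:prime}). The eigenvalue support is then too large for periodicity.

\section{Periodic states}
In this section, we fix notation and collect the facts we need about eigenvalue supports.

All graphs are simple and have vertex set $V=\{1,\dots,n\}$, unless stated otherwise. Probabilities refer to a graph $X$ chosen uniformly from the $2^{\binom n2}$ graphs on $V$. We write $A$ for the adjacency matrix, $X+Z$ for the join of two graphs, and $\log$ for the natural logarithm.

Let $L=\sum_r\mu_rF_r$ be the spectral decomposition of $L$. By a \textsl{state} we mean a non-zero vector $\psi\in\ZZ^V$; we do not normalize. Its \textsl{eigenvalue support} is $\Phi_\psi=\{\mu_r:F_r\psi\ne0\}$. The real vector space
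\[K_\psi=\spn\{L^i\psi:i\ge0\}=\spn\{F_r\psi:\mu_r\in\Phi_\psi\}\]
has dimension $|\Phi_\psi|$. The polynomial $\prod_{\mu\in\Phi_\psi}(x-\mu)$ is the minimal polynomial of $L$ on $K_\psi$. Its coefficients are rational and its roots are algebraic integers, so its coefficients are integers. We write $\Phi_a$ for the support of $e_a$, and $\Phi_{ab}^\pm$ for the support of $e_a\pm e_b$.

A state $\psi$ is \textsl{periodic} if $U(\tau)\psi$ is a multiple of $\psi$ for some $\tau>0$, and a vertex $a$ is periodic if $e_a$ is. We use the results of Chan \etal in the following form.

\begin{theorem}\cite{LaFR}\label{thm:char}
Let $X$ be a connected graph on at least three vertices.
\begin{enumerate}[(i)]
\item A vertex $a$ is periodic if and only if $\Phi_a\subseteq\ZZ$.
\item There is proper LaFR between $a$ and $b$ at time $\tau$ if and only if $e^{\ii\tau\mu}$ equals $1$ for all $\mu\in\Phi_{ab}^+$, and takes a single value $\omega\ne1$ for all $\mu\in\Phi_{ab}^-$. It is LaPST if and only if $\omega=-1$.
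\item If there is proper LaFR between $a$ and $b$, then $a$ is periodic, $\deg(a)=\deg(b)$, the set $\Phi_a$ is the disjoint union of $\Phi_{ab}^+$ and $\Phi_{ab}^-$, and $|\Phi_{ab}^+|\ge2$.
\end{enumerate}
\end{theorem}

Since $L\one=0$, it is natural to work modulo constant vectors. Set
\[W_\psi=K_\psi+\spn\{\one\},\qquad \rk(\psi)=\dim W_\psi-1.\]
Then $\rk(\psi)\ge k$ if and only if $\one,\psi,\dots,L^{k-1}\psi$ are linearly independent. We always have $|\Phi_\psi|\le\rk(\psi)+1$. If $X$ is connected, then $\one\in K_{e_a}$, and so $|\Phi_a|=\rk(e_a)+1$.

A set $S\subseteq V$ is a \textsl{core} of $\psi$ if every vector in $W_\psi$ is constant on $V\setminus S$. Equivalently, at each time $t$, the entries of $U(t)\psi$ outside $S$ are equal. Let $\kappa(\psi)$ be the smallest size of a core. For example, the two conical vertices of a double cone form a core for each of them.

The next lemma is a version of an observation of Godsil \cite{Godsil}.

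\begin{lemma}\label{lem:spacing}
If $\psi$ is periodic, then distinct elements of $\Phi_\psi$ differ by at least one.
\end{lemma}
\begin{proof}
Assume $|\Phi_\psi|\ge2$. The differences of the elements of $\Phi_\psi$ are integer multiples of $\theta=2\pi/\tau$. The sum of their squares is a symmetric polynomial in these elements with integer coefficients, so it is an integer. Hence $\theta^2$ is rational. Each squared difference is therefore a rational algebraic integer.
\end{proof}

It follows that, in almost every graph, periodic states have small supports.

\begin{lemma}\label{lem:support}
For large $n$, with probability at least $1-n^{-n}$, every periodic state $\psi$ has $|\Phi_\psi|\le n^{3/4}$.
\end{lemma}
\begin{proof}
Let $\delta$ be the vector with entries $\deg(v)-(n-1)/2$. If $\psi$ is periodic and $|\Phi_\psi|=k$, then Lemma \ref{lem:spacing} gives
\[\frac{k^3-k}{12}\le\sum_{\mu\in\Phi_\psi}\Big(\mu-\frac{n-1}2\Big)^2\le\tr\Big(L-\frac{n-1}2I\Big)^2\le\|\delta\|^2+n^2.\]
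So $k>n^{3/4}$ implies $\|\delta\|^2\ge n^{9/4}/13$. For a unit vector $\theta$ we have
\[\theta^T\delta=\sum_{u<v}\big(A_{uv}-\tfrac12\big)(\theta_u+\theta_v),\qquad \sum_{u<v}(\theta_u+\theta_v)^2\le2n.\]
By Hoeffding's inequality, $\Pr(\theta^T\delta\ge y)\le e^{-y^2/n}$ for $y\ge0$. The unit sphere has a $\frac12$-net of size at most $5^n$, and some $\theta$ in this net satisfies $\theta^T\delta\ge\|\delta\|/2$. Hence the probability of failure is at most $5^n\exp(-n^{5/4}/52)$.
\end{proof}

\section{States with a small core}\label{sec:small}
We now bound the probability that many of the vectors $L^i\psi$ are constant outside a given set. We need two classical inequalities, due to Odlyzko and Erd\H{o}s, respectively.

\begin{lemma}\cite{Odlyzko,Erdos}\label{lem:LO}
Let $\chi$ be uniformly distributed on $\{0,1\}^S$, let $W$ be a subspace of $\RR^S$, and let $z\in\RR^S$. The probability that $\chi-z$ is orthogonal to $W$ is at most $2^{-\dim W}$. It is also at most $s^{-1/2}$ if some vector in $W$ has at least $s\ge1$ non-zero entries.
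\end{lemma}

\begin{lemma}\label{lem:small}
Fix a state $\psi$, a set $S\subseteq V$ of size $\sigma<n$, and positive integers $k$ and $s$.
\begin{enumerate}[(i)]
\item The probability that $\psi,L\psi,\dots,L^k\psi$ are constant outside $S$ and $\rk(\psi)\ge k$ is at most $n^\sigma2^{-k(n-\sigma-1)}$.
\item The probability that $S$ is a core of $\psi$ and $\kappa(\psi)\ge s$ is at most $n^\sigma s^{-(n-\sigma-1)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=V\setminus S$ and fix $y_0\in Y$. For $y\in Y$, let $\chi_y\in\{0,1\}^S$ be the characteristic vector of the neighbors of $y$ in $S$. Put $x_i=L^i\psi$, and let $u_i$ be the restriction of $x_i-x_i(y_0)\one$ to $S$. Let $L[S]$ be the principal submatrix of $L$ indexed by $S$.

If $x_i$ is constant on $Y$, then $x_{i+1}$ restricts to $L[S]u_i$ on $S$, and has entry $-\chi_y^Tu_i$ at each $y\in Y$. Thus
\begin{equation}\label{eqn:rec}
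u_{i+1}=\big(L[S]+\one\chi_{y_0}^T\big)u_i,
\end{equation}
and $x_{i+1}$ is constant on $Y$ if and only if every $\chi_y-\chi_{y_0}$ is orthogonal to $u_i$.

Condition on the edges inside $S\cup\{y_0\}$. The vectors $\chi_y$ with $y\ne y_0$ remain independent and uniform. Only the diagonal of $L[S]$ is undetermined, so there are at most $n^\sigma$ candidates for $L[S]$. Each candidate defines a fixed sequence $u_0,u_1,\dots$ by \eqref{eqn:rec}.

If the event in (i) occurs, then for some candidate the vectors $u_0,\dots,u_{k-1}$ are independent, and are orthogonal to every $\chi_y-\chi_{y_0}$. For a given candidate, this has probability at most $2^{-k(n-\sigma-1)}$ by Lemma \ref{lem:LO}. Summing over the candidates proves (i).

If the event in (ii) occurs, then the vertices at which some $u_i$ is non-zero form a core, so there are at least $s$ of them. Hence some linear combination of the $u_i$ has at least $s$ non-zero entries. Now argue as before, using the second bound of Lemma \ref{lem:LO}.
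\end{proof}

\section{The Laplacian matrix modulo a prime}\label{sec:prime}
In this section, we show that on vectors that are far from constant, the Laplacian matrix of a random graph behaves modulo $p$ like that of a graph with uniformly random weights in $\FF_p$. Character sums of this kind were used for random graphs by Wood \cite{Wood}, and recently by Xiang \cite{Xiang}. We estimate them through disjoint bases, an idea that goes back to Hal\'asz \cite{Halasz}; see also Ferber, Jain and Zhao \cite{FJZ}.

Let $p$ be an odd prime, let $Y$ be a set of $m$ vertices, and let $E$ be the set of pairs from $Y$. For $z\in\FF_p^E$, define
\[L(z)=\sum_{uv\in E}z_{uv}(e_u-e_v)(e_u-e_v)^T.\]
Let $L_Y=L(z)$ with $z$ uniform on $\{0,1\}^E$, and let $L^*=L(z)$ with $z$ uniform on $\FF_p^E$. Thus $L_Y$ is the Laplacian matrix of a random graph on $Y$, reduced modulo $p$, while $L^*$ is uniform among the symmetric matrices over $\FF_p$ that annihilate $\one$.

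The \textsl{weight} of a vector, over any ring, is the least number of entries that must be changed to make it constant. Vectors $w_1,\dots,w_k\in\FF_p^Y$ are \textsl{$d$-spread} if each of their non-trivial linear combinations has weight at least $d$. Throughout this section, $d$ and $\ell$ are positive integers such that
\begin{equation}\label{eqn:cond}
q:=\left\lfloor\frac d{\ell+1}\right\rfloor\ge p^2\log(2pm^2).
\end{equation}

We start with a finite field form of a standard fact on infinitesimal rigidity.

\begin{lemma}\label{lem:rigid}
For each $u\in Y$, let $P_u,\xi_u\in\FF_p^k$. Let $B\subseteq Y$ be such that the points $P_u$ with $u\in B$ form an affine basis of $\FF_p^k$. If
\[(\xi_u-\xi_v)^T(P_u-P_v)=0\]
for all pairs $uv$ that meet $B$, then this holds for all pairs.
\end{lemma}
\begin{proof}
There are a matrix $R$ and a vector $\xi$ such that $\xi_u=RP_u+\xi$ for all $u\in B$. The quadratic form $x^TRx$ vanishes on all differences of the points of the affine basis. These include a linear basis and the differences of its members. As $p$ is odd, $R$ is skew-symmetric. Hence subtracting $RP_u+\xi$ from each $\xi_u$ does not change the inner products in the statement, and we may assume that $\xi_u=0$ on $B$. Now for any $u$, the vector $\xi_u$ is orthogonal to $P_u-P_v$ for all $v\in B$. These vectors span $\FF_p^k$, so $\xi_u=0$.
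\end{proof}

The point of the next lemma is that the loss is a constant factor, however many vectors are involved.

\begin{lemma}\label{lem:compare}
Let $1\le k\le\ell$, and let $P$ be an $m\times k$ matrix over $\FF_p$ whose columns are $d$-spread. Then for every $m\times k$ matrix $Q$,
\[\Pr(L_YP=Q)\le2\Pr(L^*P=Q).\]
\end{lemma}
\begin{proof}
Consider the linear map $T\colon z\mapsto L(z)P$. We may assume that $Q=T(z_0)$ for some $z_0$, as otherwise both sides vanish. Let $P_u^T$ be the row of $P$ indexed by $u$. The image $\mathcal C$ of the transpose of $T$ consists of the vectors $c\in\FF_p^E$ of the form
\[c_{uv}=(\xi_u-\xi_v)^T(P_u-P_v),\qquad \xi_u\in\FF_p^k.\]
We have $\Pr(L^*P=Q)=1/|\mathcal C|$, and $T(z)=Q$ if and only if $z-z_0$ is orthogonal to $\mathcal C$. Let $|c|$ be the number of non-zero entries of $c$. For $z$ uniform on $\{0,1\}^E$,
\begin{equation}\label{eqn:fourier}
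\Pr(T(z)=Q)=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\mathbb E\,e^{2\pi\ii\,c^T(z-z_0)/p}
\le\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\cos(\pi/p)^{|c|}
\le\frac1{|\mathcal C|}\sum_{c\in\mathcal C}e^{-2|c|/p^2}.
\end{equation}

Since the columns of $P$ are $d$-spread, each affine hyperplane of $\FF_p^k$ misses $P_u$ for at least $d$ vertices $u$. So after fewer than $d$ vertices are deleted, the remaining points still contain an affine basis. We can therefore choose disjoint sets $B_1,\dots,B_q\subseteq Y$, each of which indexes an affine basis. Let $E_j$ be the set of pairs that meet $B_j$, and let $|c|_j$ be the number of non-zero entries of $c$ on $E_j$. Each pair lies in at most two of the sets $E_j$. By the inequality of arithmetic and geometric means,
\[e^{-2|c|/p^2}\le\prod_{j=1}^qe^{-|c|_j/p^2}\le\frac1q\sum_{j=1}^qe^{-q|c|_j/p^2}.\]
By Lemma \ref{lem:rigid}, restriction to $E_j$ is injective on $\mathcal C$. Using \eqref{eqn:cond}, we get
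\[\sum_{c\in\mathcal C}e^{-q|c|_j/p^2}\le\big(1+pe^{-q/p^2}\big)^{|E_j|}\le\Big(1+\frac1{2m^2}\Big)^{m^2}\le2\]
for each $j$. Thus the last sum in \eqref{eqn:fourier} is at most $2$.
\end{proof}

Because the loss is so small, the comparison survives when each vector is chosen in terms of the images of the earlier ones.

\begin{lemma}\label{lem:adaptive}
Fix a vector $v_1\in\FF_p^Y$ of weight at least $d$, and functions $f_i\colon(\FF_p^Y)^i\to\FF_p^Y$ for $1\le i\le\ell$. Define
\begin{equation}\label{eqn:process}
v_{i+1}=L_Yv_i+f_i(v_1,\dots,v_i).
\end{equation}
Then $v_1,\dots,v_{\ell+1}$ are linearly dependent with probability at most $2\ell p^{2\ell+1}(mp)^dp^{-m}$.
\end{lemma}
\begin{proof}
Say that the process \textsl{fails at $k$} if $v_1,\dots,v_k$ are $d$-spread but $v_1,\dots,v_{k+1}$ are not. If the vectors are dependent, then it fails at some $k$ with $1\le k\le\ell$.

For given $w_1,\dots,w_{k+1}$ with $w_1=v_1$, the process produces these vectors exactly when
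\[L_Yw_i=w_{i+1}-f_i(w_1,\dots,w_i),\qquad 1\le i\le k.\]
Apply Lemma \ref{lem:compare} and sum over the sequences that fail at $k$. We find that the probability of failing at $k$ is at most twice the same probability for the process with $L^*$ in place of $L_Y$.

In the latter process, condition on $v_i=w_i$ for $i\le k$, where $w_1,\dots,w_k$ are $d$-spread. Extend $\one,w_1,\dots,w_k$ to a basis $\one,w_1,\dots,w_{m-1}$. The values $w_i^TL^*w_j$ with $1\le i\le j\le m-1$ are independent and uniform, and the condition involves only those with $i<k$. The vector $L^*w_k$ determines the $m-k$ values with $i=k$. So $v_{k+1}$ takes any given value with conditional probability at most $p^{k-m}$.

For the process to fail at $k$, the vector $v_{k+1}$ must differ in fewer than $d$ entries from a linear combination of $\one,w_1,\dots,w_k$. There are at most $p^{k+1}(mp)^d$ such vectors. The result follows by summing over $k$.
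\end{proof}

\section{The structure of periodic states}
We now combine the two previous sections. Our first result does not assume periodicity. It shows that an eigenvalue support is either very large or very small, and that in the second case there is a small core.

\begin{theorem}\label{thm:gap}
Let $0<\varepsilon<1$, let $n$ be large in terms of $\varepsilon$, and fix a state $\psi$ with $\|\psi\|_1\le\sqrt n$. With probability at least $1-n^{-\varepsilon n/6}$, one of the following holds.
\begin{enumerate}[(i)]
\item $|\Phi_\psi|>n^{1-\varepsilon}$.
\item $|\Phi_\psi|\le\lceil\log_2n\rceil$ and $\kappa(\psi)\le n^{1-\varepsilon/3}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $x_i=L^i\psi$ and
\[\ell=\lfloor n^{1-\varepsilon}\rfloor,\qquad d=\lceil n^{1-\varepsilon/2}\rceil,\qquad h=\lceil\log_2n\rceil.\]
Let $\mathcal P$ be the set of primes in $[n^{\varepsilon/5},2n^{\varepsilon/5}]$. Call a set $S\subseteq V$ \textsl{small} if $|S|\le4d(h+1)$. There are $2^{o(n)}$ small sets, and each satisfies $|S|\le n^{1-\varepsilon/3}$ and $n^{|S|}=2^{o(n)}$.

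Let $S_0$ be the set of vertices at which $\psi$ is non-zero, so that $|S_0|\le d$. For $j=1,\dots,h$ in turn, consider the restriction of $x_j$ to $V\setminus S_{j-1}$. If it has weight at least $4d$, we stop. Otherwise, we add fewer than $4d$ vertices to $S_{j-1}$ to get a set $S_j$ outside which $x_j$ is constant. All these sets are small.

Suppose first that we never stop, so that $x_0,\dots,x_h$ are constant outside $S_h$. If $\rk(\psi)<h$, then $S_h$ is a core and (ii) holds. By Lemma \ref{lem:small}(i), summed over all small sets, the probability that we never stop and $\rk(\psi)\ge h$ is at most $n^{-n+o(n)}$.

Suppose next that we stop at step $j$, and put $S=S_{j-1}$ and $Y=V\setminus S$. Take a maximal family of disjoint pairs $uv$ in $Y$ with $x_j(u)\ne x_j(v)$. As $x_j$ is constant on the uncovered vertices of $Y$, the family has at least $2d$ pairs. Each difference $x_j(u)-x_j(v)$ is a non-zero integer of absolute value at most $\|x_j\|_1\le(2n)^{h+1}$, so it has $O(\log^2n)$ prime divisors. By Chebyshev's estimate, this is less than $|\mathcal P|/2$. Hence some $p\in\mathcal P$ divides at most half of these differences, and then the restriction of $x_j$ to $Y$ has weight at least $d$ modulo $p$.

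There are $2^{o(n)}$ choices of a small set $S$, an index $j\le h$ and a prime $p\in\mathcal P$. Fix one, and let $Y=V\setminus S$. It remains to bound the probability that both of the following occur.
\begin{enumerate}[(a)]
\item The vectors $x_0,\dots,x_{j-1}$ are constant on $Y$, and the restriction of $x_j$ to $Y$ has weight at least $d$ modulo $p$.
\item $|\Phi_\psi|\le\ell$.
\end{enumerate}
Write $L=L'+L''$, where $L'$ is the Laplacian matrix of the edges that meet $S$, and $L''$ is that of the edges inside $Y$. These matrices are independent, and $L''$ annihilates every vector that is constant on $Y$. So (a) depends only on $L'$, and it implies $x_j=(L')^j\psi$. Condition on a value of $L'$ for which (a) holds.

From now on we work modulo $p$. Let $v_i$ be the restriction of $x_{j+i-1}$ to $Y$. Then $v_1$ is a fixed vector of weight at least $d$. Since $x_{j+i}$ agrees with $L'x_{j+i-1}$ on $S$, induction shows that $x_{j+i-1}$ is a fixed function of $v_1,\dots,v_i$. Moreover,
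\[v_{i+1}=L_Yv_i+(L'x_{j+i-1})|_Y,\]
so the sequence has the form \eqref{eqn:process}. If (b) holds, then $x_j$ is annihilated by a monic integer polynomial in $L$ of degree at most $\ell$, and so $v_1,\dots,v_{\ell+1}$ are dependent over $\FF_p$.

Condition \eqref{eqn:cond} holds for large $n$, as its left side has order $n^{\varepsilon/2}$ and its right side is $O(n^{2\varepsilon/5}\log n)$. By Lemma \ref{lem:adaptive}, the conditional probability of (b) is at most
\[2\ell p^{2\ell+1}(np)^dp^{-(n-|S|)}\le2^{o(n)}n^{-\varepsilon n/5}.\]
Altogether, the probability that (i) and (ii) both fail is at most $n^{-n+o(n)}+2^{o(n)}n^{-\varepsilon n/5}$, which is less than $n^{-\varepsilon n/6}$ for large $n$.
\end{proof}

For periodic states, Lemma \ref{lem:support} removes the first alternative.

\begin{theorem}[Structure theorem for periodic states]\label{thm:structure}
Let $s$ and $k$ be fixed positive integers. For large $n$, the following bounds hold uniformly over states $\psi$ with $\|\psi\|_1\le\sqrt n$.
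\begin{enumerate}[(i)]
\item $\Pr(\psi\text{ is periodic and }\kappa(\psi)>n^{11/12})\le n^{-n/25}$.
\item $\Pr(\psi\text{ is periodic and }\kappa(\psi)\ge s)\le s^{-n/2}2^{o(n)}$.
\item $\Pr(\psi\text{ is periodic and }\rk(\psi)\ge k)\le n^{C_k}2^{-kn}$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lem:support} and Theorem \ref{thm:gap} with $\varepsilon=1/4$. For (ii), use (i) and sum Lemma \ref{lem:small}(ii) over the $2^{o(n)}$ sets of size at most $n^{11/12}$.

For (iii), let $s_0=4^{k+1}$. By (ii), the case $\kappa(\psi)\ge s_0$ contributes at most $2^{-(k+1)n+o(n)}$. There are at most $n^{s_0}$ sets of size less than $s_0$, so by Lemma \ref{lem:small}(i) the other case contributes at most $n^{2s_0}2^{-k(n-s_0)}$.
\end{proof}

The next two examples show that (iii) is sharp up to the polynomial factor, and that (i) is sharp up to the constant $1/25$.

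\begin{example}
Let $Z$ be any graph on $n-k$ vertices. Let $X_1=K_1+Z$, with apex $a$, and let $X_{j+1}=K_1+\comp{X_j}$. Write $n_j$ for the order of $X_j$. In $X_1$ we have $\Phi_a=\{0,n_1\}$. An eigenvector of $X_j$ with eigenvalue $\mu\ne0$, extended by zero, is an eigenvector of $X_{j+1}$ with eigenvalue $n_j+1-\mu$. So passing to $X_{j+1}$ replaces each non-zero $\mu\in\Phi_a$ by $n_j+1-\mu$, and adds the new eigenvalue $n_j+1$. Hence $a$ is periodic in $X_k$ and $\rk(e_a)=k$. As $Z$ varies, these graphs make up at least a fraction $2^{-kn}$ of all graphs.
\end{example}

\begin{example}
Let $n=6u-3$ with $u\ge2$. Partition $V$ into $\{a\}$, $N$ and $M$, with $|N|=2u$ and $|M|=4u-4$. Suppose that $N$ is the neighborhood of $a$, each vertex of $N$ is adjacent to half of $M$, and each vertex of $M$ is adjacent to half of $N$. Whatever the edges inside $N$ and $M$ are, $L$ acts on the vectors that are constant on the three cells as
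\[\pmat{2u&-2u&0\\-1&2u-1&-(2u-2)\\0&-u&u}.\]
The eigenvalues of this matrix are $0$, $2u-1$ and $3u$. So $a$ is periodic, and $\kappa(e_a)=2u+1>n/3$.

By the pigeonhole principle, at least a fraction $n^{-n/2}$ of the $u\times(2u-2)$ matrices with entries in $\{0,1\}$ share their row and column sums. If $Q_1,\dots,Q_4$ are any four of these, then
\[\pmat{Q_1&J-Q_2\\J-Q_3&Q_4}\]
is a valid choice for the edges between $N$ and $M$, where $J$ is the all-ones matrix. Hence these graphs make up at least a fraction $n^{-3n}$ of all graphs.
\end{example}

\section{Cones and double cones}
By the structure theorem, the most common periodic vertices have the smallest eigenvalue supports. In this section, we identify them. We write $O^*(f)$ for $O(n^Cf)$, where $C$ is an absolute constant.

We begin with periodicity. A \textsl{cone} is a graph in which some vertex is adjacent to all the others.

\begin{theorem}\label{thm:cones}
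The probability that $X$ is connected and has a periodic vertex is
\[n2^{-(n-1)}+O^*(4^{-n}).\]
All but a proportion $O^*(2^{-n})$ of these graphs are cones.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:structure}(iii), the probability that some periodic vertex $a$ has $\rk(e_a)\ge2$ is $O^*(4^{-n})$. If $\rk(e_a)=1$, then $Le_a$ is constant outside $a$, and in a connected graph this means that $a$ is adjacent to all other vertices. Conversely, such a vertex has support $\{0,n\}$ and is periodic. A given vertex is of this kind with probability $2^{-(n-1)}$, and the probability that there are two of them is $O^*(4^{-n})$.
\end{proof}

For fractional revival, we need to classify the supports of size three and four when the core is bounded.

\begin{lemma}\label{lem:classify}
Let $s\ge2$ be fixed and let $n$ be large. Suppose that $X$ is connected and has proper LaFR between $a$ and $b$, with $|\Phi_a|\le4$ and $\kappa(e_a)\le s$. Then one of the following holds.
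\begin{enumerate}[(i)]
\item $X$ is a double cone with conical vertices $a$ and $b$.
\item $X=(K_2\cup X[M])+X[N]$, where $K_2$ is the edge $ab$, the sets $M$ and $N$ are non-empty, $\min\{|M|,|N|\}\le s$, and $\gcd(|N|,n)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:char}(iii), $K_{e_a}$ is the direct sum of $K_{e_a+e_b}$ and $K_{e_a-e_b}$. The first summand contains $\one$, since $X$ is connected. Let $Y$ be the complement of a core of size at most $s$. The vectors $e_a$, $e_b$, $Le_a$ and $Le_b$ are constant on $Y$. So $a$ and $b$ lie outside $Y$, and each is adjacent to all of $Y$ or to none of it. As $\deg(a)=\deg(b)$ and $n>2s$, the same alternative holds for both.

Suppose $|\Phi_{ab}^+|=2$. Then $K_{e_a+e_b}$ is spanned by $\one$ and $e_a+e_b$, so all vertices outside $\{a,b\}$ have the same number of neighbors in $\{a,b\}$. By looking at $Y$, we see that this number is $0$ or $2$, and by connectivity it is $2$. If $a$ and $b$ were adjacent, then $n$ would lie in both $\Phi_{ab}^+$ and $\Phi_{ab}^-$. Hence (i) holds.

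Otherwise $|\Phi_{ab}^+|=3$ and $|\Phi_{ab}^-|=1$. Then $e_a-e_b$ is an eigenvector, so $a$ and $b$ have the same set $N$ of neighbors outside $\{a,b\}$. Let $M$ be the set of remaining vertices, and put $k=|N|$ and $l=|M|$. We have $k\ge1$ by connectivity, and $l\ge1$ because $|\Phi_{ab}^+|\ne2$. The space $K_{e_a+e_b}$ contains $\one$, $e_a+e_b$ and $L(e_a+e_b)$, so it consists of the vectors that are constant on each of $\{a,b\}$, $N$ and $M$. In particular, $Y$ lies in $N$ or in $M$, and so $\min\{k,l\}\le s$.

Since this space is $L$-invariant, each vertex of $N$ has the same number $\beta$ of neighbors in $M$, and each vertex of $M$ has the same number $\gamma$ of neighbors in $N$. Here $k\beta=l\gamma>0$. The action of $L$ is given by
\[\pmat{k&-k&0\\-2&2+\beta&-\beta\\0&-\gamma&\gamma}.\]
Its non-zero eigenvalues $\mu_1$ and $\mu_2$ are the roots of
\begin{equation}\label{eqn:quad}
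g(x)=(x-\gamma)(x-k-2)-\beta(x-k).
\end{equation}
They are integers, and $\mu_1\mu_2=\gamma(k+2)+\beta k=\gamma n$.

Assume, for a contradiction, that $\gamma<k$, or equivalently that $\beta<l$. Then
\[(\mu_1-k)(\mu_2-k)=g(k)=-2(k-\gamma)\]
is non-zero, so $\mu_1,\mu_2\le3k$ and $n\le9k^2$. For large $n$ this forces $k>s$, and hence $l\le s$. Likewise,
\[(\mu_1-k-2)(\mu_2-k-2)=g(k+2)=-2\beta\]
is non-zero, so $\mu_1,\mu_2\ge k+2-2l\ge n-3s$. But $\gamma=k\beta/l\le(1-1/s)n$. We obtain $(n-3s)^2\le(1-1/s)n^2$, which is false for large $n$.

Therefore $N$ is completely joined to $M$, and $\Phi_{ab}^+=\{0,k,n\}$. The eigenvalue of $e_a-e_b$ is $k+2A_{ab}$. It is not in $\Phi_{ab}^+$, so $a$ and $b$ are adjacent. Finally, Theorem \ref{thm:char}(ii) gives $e^{\ii\tau k}=e^{\ii\tau n}=1$ and $\omega=e^{2\ii\tau}\ne1$. Hence $\gcd(k,n)\ge3$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
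The probability that $X$ is connected and admits proper LaFR is
\[\binom n22^{-(2n-3)}+3\,[3\mid n]\binom n32^{-(3n-6)}+O^*(16^{-n}).\]
Up to the error term, the first term is the probability that $X$ is a double cone. The second is the probability that $3\mid n$ and $X=(K_2\cup K_1)+Z$ for some graph $Z$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:structure}(ii) and (iii), the probability that some periodic vertex $a$ has $\kappa(e_a)\ge4^5$ or $\rk(e_a)\ge4$ is $O^*(16^{-n})$. In every other connected graph, Lemma \ref{lem:classify} applies, with $s=4^5$, to each pair with proper LaFR.

Consider case (ii) of the lemma with $|M|\ge2$. There are polynomially many ways to choose $a$, $b$ and the smaller of $M$ and $N$. As $|N|\ge3$, each choice prescribes all adjacencies between a set of at least four and at most $s+2$ vertices and its complement. So this case also has probability $O^*(16^{-n})$.

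Two cases remain.
\begin{enumerate}[(1)]
\item $X=\comp{K_2}+Z$, with conical vertices $a$ and $b$. Here $\Phi_{ab}^+=\{0,n\}$ and $\Phi_{ab}^-=\{n-2\}$, so every such graph has proper LaFR at time $2\pi/n$.
\item $X=(K_2\cup K_1)+Z$, where $K_2$ is the edge $ab$, and $\gcd(n-3,n)\ge3$, that is, $3\mid n$. Here $\Phi_{ab}^+=\{0,n-3,n\}$ and $\Phi_{ab}^-=\{n-1\}$, so every such graph has proper LaFR at time $2\pi/3$.
\end{enumerate}
These graphs are connected, and they are the graphs whose complement has a component $K_2$ or $P_3$, respectively. A given pair spans such a component with probability $2^{-(2n-3)}$, and a given triple does so with probability $3\cdot2^{-(3n-6)}$. Two such components cover at least four vertices, so the probability that there are two is $O^*(16^{-n})$. The result follows from the Bonferroni inequalities.
\end{proof}

\begin{corollary}\label{cor:proportion}
Among the connected graphs on $V$ with proper LaFR, the proportion that are not double cones is
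\[[3\mid n]\,(n-2)2^{3-n}+O^*(4^{-n}).\]
Among their isomorphism classes, the proportion is $O^*(2^{-n})$.
\end{corollary}
\begin{proof}
The first statement follows by dividing the terms in Theorem \ref{thm:main}.

For the second, let $\mathcal N$ be the set of connected graphs with proper LaFR that are not double cones. By Burnside's lemma, the number of isomorphism classes in $\mathcal N$ is
\[\frac{2^{\binom n2}}{n!}\sum_{\pi}\Pr(X\in\mathcal N\text{ and }\pi\text{ fixes }X),\]
where $\pi$ runs over the permutations of $V$. The $O(n^{12})$ permutations that move at most $12$ vertices contribute $O^*(8^{-n})$ to the sum. A permutation that moves $t$ vertices moves at least $t(n-2)/2$ pairs, and so it fixes $X$ with probability at most $2^{-t(n-2)/4}$. Hence the other permutations contribute at most $\sum_{t\ge13}n^t2^{-t(n-2)/4}=O(8^{-n})$. On the other hand, there are at least $4^{-n}2^{\binom n2}/n!$ isomorphism classes of double cones.
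\end{proof}

For perfect state transfer, the count depends on $n$ modulo $4$ already in the leading term.

\begin{theorem}\label{thm:pst}
The probability that $X$ is connected and admits LaPST is
\[[4\mid n]\binom n22^{-(2n-3)}+O^*(16^{-n}).\]
If $4\mid n$, then all but a proportion $O^*(4^{-n})$ of these graphs are double cones.
\end{theorem}
\begin{proof}
By the proof of Theorem \ref{thm:main}, outside an event of probability $O^*(16^{-n})$, each pair with proper LaFR in a connected graph falls under case (1) or case (2). In case (2), $e^{\ii\tau}$ is a cube root of unity, so $\omega\ne-1$. In case (1), LaPST means that $e^{\ii\tau n}=1$ and $e^{2\ii\tau}=-1$. Such a time $\tau$ exists if and only if $4\mid n$.
\end{proof}

The constant $16$ in Theorems \ref{thm:main} and \ref{thm:pst} reflects actual examples. If $4\mid n$, then every graph $(K_2\cup K_2)+Z$ has $\Phi_{ab}^+=\{0,n-4,n\}$ and $\Phi_{ab}^-=\{n-2\}$, where $ab$ is either copy of $K_2$, and so it has LaPST at time $\pi/2$. When $4\nmid n$, we have not determined the order of magnitude of the probability of LaPST. It is not always zero, even for odd $n$.

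\begin{example}
Let $N=\ZZ_{11}\times\{0,1\}$ and $M=\ZZ_{11}$. Join two non-adjacent vertices $a$ and $b$ to all of $N$, and join $(i,j)\in N$ to $i,i+1,\dots,i+7\in M$. This graph has $35$ vertices. The polynomial \eqref{eqn:quad}, with $k=22$, $\beta=8$ and $\gamma=16$, is $(x-20)(x-28)$. So $\Phi_{ab}^+=\{0,20,28\}$ and $\Phi_{ab}^-=\{22\}$, and there is LaPST at time $\pi/2$.
\end{example}

\section{Pair state transfer}
The structure theorem is not limited to states at a single vertex. Following Chen and Godsil \cite{CG}, we say that $X$ has \textsl{perfect pair state transfer} if
\[U(\tau)(e_a-e_b)=\zeta(e_c-e_d)\]
for some time $\tau$, some scalar $\zeta$, and two distinct pairs $\{a,b\}$ and $\{c,d\}$. Their computations showed that this is fairly common among small graphs. We determine how common it is among large ones.

Call two disjoint pairs $\{a,b\}$ and $\{c,d\}$ \textsl{matched} if the following hold.
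\begin{enumerate}[(i)]
\item The vertices $a$ and $b$ have the same neighbors outside $\{a,b,c,d\}$, and so do $c$ and $d$.
\item The edges between $\{a,b\}$ and $\{c,d\}$ form a perfect matching.
\item $\deg(a)+A_{ab}=\deg(c)+A_{cd}$.
\end{enumerate}
In this case, $L$ acts on the span of $e_a-e_b$ and $e_c-e_d$ with equal diagonal entries and with off-diagonal entries both $1$ or both $-1$. So there is perfect pair state transfer at time $\pi/2$. The path $P_4$ is an example; see \cite{CG,PM} for constructions in this spirit.

\begin{theorem}\label{thm:pair}
The probability that $X$ has perfect pair state transfer is
\[\Big(\frac4{\sqrt\pi}+o(1)\Big)n^{7/2}4^{-n}.\]
Almost all of these graphs are connected and contain two matched pairs.
\end{theorem}
\begin{proof}
Let $\psi=e_a-e_b$ and $\phi=e_c-e_d$, and suppose that $U(\tau)\psi=\zeta\phi$. Taking complex conjugates gives $U(\tau)\phi=\zeta\psi$, so $\psi$ is periodic. The space $K_\psi$ contains $\phi$ and is orthogonal to $\one$. By Theorem \ref{thm:structure}(iii), outside an event of probability $O^*(8^{-n})$, every such $\psi$ has $\rk(\psi)=2$, that is, $K_\psi=\spn\{\psi,\phi\}$. Then $L\psi$ and $L\phi$ vanish outside $\{a,b,c,d\}$, which is condition (i).

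If the two pairs intersect, then three vertices have the same neighbors among the others. This has probability $O(n^34^{-n})$. Suppose the pairs are disjoint. As $\psi$ is not an eigenvector, $L\psi=\alpha\psi+\beta\phi$ with $\beta\ne0$. The entries at $c$ and $d$ give
\[A_{bc}-A_{ac}=A_{ad}-A_{bd}=\beta,\]
which implies (ii). Since $U(\tau)$ is unitary and commutes with $L$, we have $\psi^TL\psi=\phi^TL\phi$, which implies (iii). So the pairs are matched.

It remains to find the probability that $X$ contains two matched pairs. There are $3\binom n4$ ways to choose two disjoint pairs. Conditions (i) and (ii) are independent, with probabilities $4^{-(n-4)}$ and $1/8$. Given these and the values of $A_{ab}$ and $A_{cd}$, condition (iii) says that two independent binomial variables with parameters $n-4$ and $1/2$ differ by a prescribed number in $\{0,\pm2\}$. This has probability $(1+o(1))/\sqrt{\pi n}$. Hence the expected number of matched choices is
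\[(1+o(1))\,\frac{n^4}8\cdot\frac{4^{4-n}}8\cdot\frac1{\sqrt{\pi n}}=\Big(\frac4{\sqrt\pi}+o(1)\Big)n^{7/2}4^{-n}.\]

Two different choices involve at most eight vertices, and their vectors $e_u-e_v$ span a space of dimension at least three. If both are matched, the neighborhood of each other vertex is orthogonal to this space. By Lemma \ref{lem:LO}, this has probability $O(8^{-n})$. The Bonferroni inequalities now give the stated probability.

Finally, condition on two given pairs being matched. With probability $1-o(1)$, the other $n-4$ vertices induce a connected graph in which both $a$ and $c$ have neighbors, and then $X$ is connected.
\end{proof}

\end{document}
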